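\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}

\title{Short subproducts in intervals of consecutive integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g(n)$ be the least number with the following property: for every
set $A$ of $n$ integers greater than~1, any $\max A$ consecutive
positive integers include at most $g(n)$ whose product is divisible by
the product of the elements of~$A$. Erd\H{o}s and Sur\'anyi showed in
1959 that $g(n)\ge(2-o(1))n$, and Erd\H{o}s asked whether this is the
true size of~$g(n)$. We prove that $g(n)\le(3+o(1))n$. The constant~2
is obtained for sets whose elements have no large prime factors; in
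general it remains open. The proof compares the values of an additive
function on an arbitrary interval with its values on the initial
interval of the same length. Its arithmetic ingredient is a consequence
of the linear sieve: an interval of length~$X$ contains at least as many
rough numbers as there are composite rough numbers up to~$X$.
\end{abstract}

\section{Introduction}
\label{Introduction}

The product of $m$ consecutive integers is divisible by~$m!$, and hence
by the product of any $n$ distinct numbers from $\{2,\dots,m\}$. When
$n$ is much smaller than~$m$, most of the $m$ factors should be
unnecessary. This article estimates how many have to be kept.

Throughout, $A$ is a set of $n$ integers greater than~1, $m=\max A$, and
$I$ is a set of $m$ consecutive positive integers. We write $\Pi(X)$ for
the product of the elements of a finite set~$X$. A subset $B$ of~$I$ is
a {\em cover} of~$A$ if $\Pi(A)$ divides~$\Pi(B)$. Let $g(n)$ be the
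least integer such that, for all choices of $A$ and~$I$, there is a
cover with at most $g(n)$ elements.

Gallai observed that two numbers can always be covered by two, while
three numbers may need more than three. Erd\H{o}s and
Sur\'anyi~\cite{ErdosSuranyi} proved that $g(3)=4$ and that
$g(n)\ge(2-o(1))n$. Erd\H{o}s~\cite{Erdos} returned to the subject in
1992 and offered a prize for deciding whether $g(n)\le(2+o(1))n$, or
perhaps even $g(n)\le2n$. This is Problem~708 in Bloom's
list~\cite{Bloom}. Each element of~$A$ has a multiple in~$I$, but these
multiples may coincide on a large scale; see van Doorn, Li and
Tang~\cite{DoornLiTang} for the related problem of finding distinct
multiples.

We know of no linear upper bound for $g(n)$ in the refereed literature.
The closest earlier work is an announcement by H.~Chen~\cite{Chen},
which we quote from memory and have not been able to consult. As we
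recall it, it gives $g(n)\le12n$, as well as the bound $2n$ when
$m\ge8n^3$. Its method is to pass, by linear programming duality, to an
inequality for additive functions of the type~\eqref{hinge} below, with
4 in place of~$3+2\eps$. That use of duality and the treatment of very
large~$m$ should be credited to it. Both are proved here in the form we
need, and nothing below depends on~\cite{Chen}.

Our main result is Theorem~\ref{main}:
\begin{quote}\em
The Erd\H{o}s--Sur\'anyi function satisfies $g(n)\le(3+o(1))n$.
\end{quote}
Thus $g(n)$ is known within a factor $3/2+o(1)$. This falls short of a
complete answer to Erd\H{o}s's question, which asks for the constant~2.
We reach that constant only under an additional assumption on~$A$.

Two points in the argument appear to be new. First, elements of~$A$ with
a large prime factor can be set aside, after which rounding the linear
program costs only~$o(n)$. Second, the values of a nonnegative additive
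function on~$I$ dominate, in distribution, its values on
$\{1,\dots,m\}$ once the two largest prime factors of each number are
deleted, apart from a thin set of exceptions.

Section~\ref{Preliminaries} contains the elementary reductions.
Section~\ref{Rough} derives the required fact about rough numbers from
standard results of sieve theory, and Section~\ref{Additive} applies it
to additive functions. The bound for $g(n)$ is deduced in
Section~\ref{TheMainResult}. Section~\ref{Smooth} treats sets without
large prime factors, and Section~\ref{ConcludingRemarks} describes what
separates the constant~3 from~2.

\section{Preliminaries}
\label{Preliminaries}

The letters $p,q,u,v$ denote primes, and $x_+=\max(x,0)$. The exponent
of $p$ in~$k$ is $\nu_p(k)$, and $\Omega(k)=\sum_p\nu_p(k)$. We list the
prime factors of~$k$, with multiplicity, as
\[
q_1(k)\ge q_2(k)\ge q_3(k)\ge\cdots,
\]
where $q_i(k)=1$ for $i>\Omega(k)$. The argument $k$ is omitted when it
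is clear. A {\em weight} is a function $w(k)=\sum_pw(p)\nu_p(k)$ with
all $w(p)\ge0$, that is, a nonnegative completely additive function.

The multiples of~$d$ in~$I$, divided by~$d$, form a set of at least
$\lfloor m/d\rfloor$ consecutive integers. In particular $m!$ divides
$\Pi(I)$, and so
\begin{equation}\label{mean}
\sum_{k\le m}w(k)\le\sum_{b\in I}w(b)\qquad\text{for every weight $w$.}
\end{equation}

The first statement shows that a small factor of $\Pi(A)$, or a prime
factor, can be supplied by one additional element.

\begin{prop}\label{complete}
Let $\Pi(A)=P_0\,d_1\cdots d_r\,P_1$ be a factorization into positive
integers with all $d_i\le m/(4n)$. Suppose that $P_0$ divides $\Pi(B_0)$
for some $B_0\subseteq I$ with $|B_0|+r\le4n$. Then $A$ has a cover with
at most $|B_0|+r+\Omega(P_1)$ elements.
\end{prop}

\begin{proof}
Each $d_i$ has at least $4n$ multiples in~$I$. Hence we can choose
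distinct multiples of $d_1,\dots,d_r$ outside~$B_0$. Adding them
to~$B_0$ gives a set~$B$ for which
\[
\sum_p\bigl(\nu_p(\Pi(A))-\nu_p(\Pi(B))\bigr)_+\le\Omega(P_1).
\]
If the term of a prime~$p$ is positive then some element of
$I\setminus B$ is divisible by~$p$, because $\Pi(A)$ divides~$\Pi(I)$.
Adding this element to~$B$ decreases the sum by at least~1. After at
most $\Omega(P_1)$ such steps we have a cover.
\end{proof}

Call an element $a\in A$ {\em simple} if $a=dd'$, where $d'\le m/(4n)$
and $d$ is either a prime or at most $m/(4n)$. In
Proposition~\ref{complete}, a simple element contributes at most~2 to
$r+\Omega(P_1)$.

\begin{prop}\label{simple}
If some $a\in A$ is not simple then $q_1(a)<4n$ and $m<64n^3$.
\end{prop}

\begin{proof}
If $q_1(a)\ge4n$ then $a/q_1(a)\le m/(4n)$, so $a$ is simple. Now let
$q_1(a)<4n$ and suppose that $m\ge64n^3$. Then $q_1(a)<m^{1/3}$ and
$m^{2/3}\le m/(4n)$. Multiply the prime factors of~$a$ together, one at
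a time, until the product $d$ reaches $m^{1/3}$ or equals~$a$. Both $d$
and $a/d$ are at most $m^{2/3}$, so $a$ is simple again.
\end{proof}

Therefore only $\pi(4n)=o(n)$ primes occur in the elements that are not
simple. This is what makes the next statement effective.

\begin{prop}\label{duality}
Let $A'\subseteq A$ and $c\ge0$. For each $a\in A'$ let $e(a)$ be a
divisor of~$a$ with no prime factor greater than~$4n$. Suppose that
\[
\sum_{a\in A'}\bigl(w(e(a))-c\bigr)_+\le\sum_{b\in I}(w(b)-1)_+
\]
for every weight~$w$. Then $P_0=\prod_{a\in A'}e(a)$ divides $\Pi(B_0)$
for some $B_0\subseteq I$ with $|B_0|\le c|A'|+\pi(4n)$.
\end{prop}

\begin{proof}
Consider the problem of minimizing $\sum_{b\in I}x_b$ subject to
\[
0\le x_b\le1\quad(b\in I),\qquad
\sum_{b\in I}x_b\,\nu_p(b)\ge\nu_p(P_0)\quad(p\le4n).
\]
It is feasible, as one can take all $x_b=1$. Attach a multiplier
$w(p)\ge0$ to the constraint of each prime $p\le4n$, and put $w(p)=0$
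for the other primes. By linear programming duality, the minimum equals
\[
\max_w\Bigl(\sum_{a\in A'}w(e(a))-\sum_{b\in I}(w(b)-1)_+\Bigr).
\]
Since $w(e(a))\le c+(w(e(a))-c)_+$, the hypothesis shows that this is at
most~$c|A'|$.

The minimum is attained at a vertex of the feasible region, where $m$
linearly independent constraints are equalities. At most $\pi(4n)$ of
them belong to primes. So all but at most $\pi(4n)$ coordinates of the
vertex are 0 or~1, and $B_0=\{b:x_b>0\}$ has the required properties.
\end{proof}

\section{Rough numbers in an interval}
\label{Rough}

A positive integer is {\em $q$-rough} if it has no prime factor less
than~$q$. Let $J$ be a set of $X$ consecutive positive integers, and let
$S(J,q)$ be the number of its $q$-rough elements. For $J=\{1,\dots,X\}$
we denote this number by $\Phi(X,q)$. Put
\[
s=\frac{\log X}{\log q},\qquad V(q)=\prod_{p<q}\Bigl(1-\frac1p\Bigr),
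\]
and recall that $V(q)\sim e^{-\gamma}/\log q$ by Mertens' theorem. We
use three classical estimates. The first two are uniform in~$J$.
\begin{enumerate}
\item[(A)] The fundamental lemma \cite[Theorem~2.5]{HalberstamRichert}:
for $s\ge1$,
\[
S(J,q)=XV(q)\Bigl(1+O(e^{-s})+O\bigl(e^{-\sqrt{\log X}}\bigr)\Bigr).
\]
\item[(B)] The Jurkat--Richert theorem (\cite{JurkatRichert}, see also
\cite[Chapter~8]{HalberstamRichert}): for fixed $s_1$, uniformly in
$2\le s\le s_1$ as $X\to\infty$,
\[
S(J,q)\ge XV(q)\bigl(f(s)-o(1)\bigr).
\]
\item[(C)] Buchstab's theorem \cite[Chapter~III.6]{Tenenbaum}: in the
same range,
\[
\Phi(X,q)=\bigl(\omega(s)+o(1)\bigr)\frac X{\log q}.
\]
\end{enumerate}
Here $F$ and $f$ are the continuous functions with $sF(s)=2e^\gamma$ and
$f(s)=0$ on $[1,2]$, and with $(sF(s))'=f(s-1)$, $(sf(s))'=F(s-1)$ for
$s>2$. Buchstab's function is given by $s\omega(s)=1$ on $[1,2]$ and
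$(s\omega(s))'=\omega(s-1)$ for $s>2$. We also need Dickman's function,
given by $\rho(s)=1$ on $[0,1]$ and $s\rho'(s)=-\rho(s-1)$ for $s>1$. It
satisfies $\rho(s)<1$ for $s>1$.

These functions are linked by a well-known identity. The functions
$s(F+f)/(2e^\gamma)$ and $s\omega(s)$ equal~1 on $[1,2]$ and solve
$y'(s)=y(s-1)/(s-1)$ for $s>2$, so they coincide. Likewise
$s(F-f)/(2e^\gamma)$ and $\rho(s-1)$ equal~1 on $[1,2]$ and solve
$y'(s)=-y(s-1)/(s-1)$. Subtraction gives
\begin{equation}\label{parity}
e^{-\gamma}f(s)=\omega(s)-\frac{\rho(s-1)}s>\omega(s)-\frac1s
\qquad(s>2).
\end{equation}
The term $1/s$ is the contribution of the primes to~(C). So the loss in
the lower bound sieve is smaller than the number of primes up to~$X$.

\begin{lem}\label{rough}
For each $\eta>0$ there is $X_0$ with the following property. If
$X\ge X_0$ and $X\ge q^{2+\eta}$, then any $X$ consecutive positive
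integers include at least as many $q$-rough numbers as there are
composite $q$-rough numbers not exceeding~$X$.
\end{lem}

\begin{proof}
The number of composite $q$-rough integers up to~$X$ is
$\Phi(X,q)-1-R$, where $R$ counts the primes in $[q,X]$. Since
$q\le\sqrt X$, we have $R\sim X/\log X$ uniformly in~$q$.

Apply (A) to $J$ and to $\{1,\dots,X\}$. As $V(q)=O(s/\log X)$ and
$s=O(\log X)$, we obtain
\[
|S(J,q)-\Phi(X,q)|=
O\Bigl(\frac X{\log X}\bigl(se^{-s}+e^{-\sqrt{\log X}}\log X\bigr)\Bigr).
\]
Hence there is an absolute constant $s_1$ such that the left-hand side
is at most $R$ whenever $s\ge s_1$ and $X$ is large. The claim follows
in this range.

Let $2+\eta\le s\le s_1$, so that $q\to\infty$ with~$X$. By (B) and~(C),
\[
S(J,q)-\bigl(\Phi(X,q)-1-R\bigr)\ge
\Bigl(e^{-\gamma}f(s)-\omega(s)+\frac1s-o(1)\Bigr)\frac X{\log q}.
\]
By \eqref{parity}, the continuous function
$e^{-\gamma}f(s)-\omega(s)+1/s$ has a positive minimum on
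$[2+\eta,s_1]$. So the right-hand side is positive for large~$X$.
\end{proof}

\section{Additive functions on an interval}
\label{Additive}

In this section $m$ is any positive integer, $I$ is any set of $m$
consecutive positive integers, and $w$ is a weight. We fix
$\eta\in(0,1/20]$ and a number $Q$ which is sufficiently large in terms
of $\eta$ alone; in particular $Q\ge X_0$, with $X_0$ as in
Lemma~\ref{rough}. Define
\[
\K=\{k\le m:q_1(k)>Q\},\qquad N(t)=|\{b\in I:w(b)>t\}|.
\]

Let $t\ge0$ and $w(k)>t$. Write the prime factors of~$k$ in
nondecreasing order, and take the shortest initial segment whose product
$d$ satisfies $w(d)>t$. We call $d$ the {\em head} of~$k$ at level~$t$.
If $d$ is a head and $q=q_1(d)$, then the integers with head~$d$ are
exactly the products of $d$ with the $q$-rough numbers. Counting the two
intervals one head at a time gives the basic comparison.

\begin{prop}\label{domination}
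For each $t\ge0$, the number $N(t)$ is at least the number of $k\in\K$
that satisfy one or both of the following conditions:
\begin{enumerate}
\item[a)] $w\bigl(k/(q_1q_2q_3)\bigr)>t$;
\item[b)] $w\bigl(k/(q_1q_2)\bigr)>t$ and $q_1>q_3^{1+\eta}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $k\in\K$ satisfy a) or~b). Let $d$ be its head at level~$t$, and let
$q$ be the largest prime factor of~$d$. In case~a) the quotient $k/d$
has at least three prime factors, so $k/d\ge q^3$. In case~b) it is
divisible by $q_1(k)q_2(k)$, and $q\le q_3(k)$; hence
$k/d>q^{2+\eta}$. In both cases $k/d$ is a composite $q$-rough number,
and $k/d\ge q_1(k)>Q$.

Fix a head $d$ that arises in this way, and put $X=\lfloor m/d\rfloor$.
Then $X\ge X_0$ and $X\ge q^{2+\eta}$. The number of our integers $k$
with head~$d$ is at most the number of composite $q$-rough integers up
to~$X$. The multiples of~$d$ in~$I$, divided by~$d$, include $X$
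consecutive integers. So by Lemma~\ref{rough} at least as many elements
of~$I$ have head~$d$. All of them have weight greater than~$t$, and
different heads give disjoint subsets of~$I$. It remains to sum
over~$d$.
\end{proof}

Condition~b) leaves out the numbers whose three largest prime factors
are close together. They cannot simply be ignored, because the set $A$
may consist of such numbers. The next lemma bounds those that matter by
a small multiple of a count taken in~$I$.

\begin{lem}\label{exceptional}
Suppose that $w(p)\le1$ for all~$p$. For $\eps>0$ let $\E$ be the set of
$k\in\K$ such that
\[
q_1\le q_3^{1+\eta}\qquad\text{and}\qquad w(q_1q_2q_3)>2+\eps.
\]
Then $|\E|\le C\eta\,N(1+\eps)$, where $C$ is an absolute constant.
\end{lem}

\begin{proof}
For $k\in\E$ put $u=q_3(k)$ and $v=q_2(k)$. Then
\begin{equation}\label{pair}
\sqrt Q<u\le v\le u^{1+\eta},\qquad uv^2\le m,\qquad w(uv)>1+\eps.
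\end{equation}
Call a pair of primes $(u,v)$ {\em admissible} if it
satisfies~\eqref{pair}.

We first bound the number of $k\in\E$ with a given pair. Let $\Psi(x,y)$
count the positive integers up to~$x$ with no prime factor greater
than~$y$. The estimate
\[
\Psi(x,y)=O\Bigl(x\exp\Bigl(-\frac{\log x}{2\log y}\Bigr)\Bigr)
\]
holds for $x\ge y\ge2$ by \cite[Chapter~III.5]{Tenenbaum}, and trivially
for $0<x<y$. Each $k$ in question is $uvq$ times a number with no prime
factor greater than~$u$, where $u\le q\le u^{1+\eta}$. We have
$uvq\le u^4$. Also, for large~$Q$, Mertens' theorem gives
$\sum_{u\le q\le u^{1+\eta}}1/q\le2\eta$. Therefore the number of these
$k$ is at most
\begin{equation}\label{perpair}
\sum_{u\le q\le u^{1+\eta}}\Psi\Bigl(\frac m{uvq},u\Bigr)\le
C_1\eta\,\frac m{uv}\exp\Bigl(-\frac{\log m}{2\log u}\Bigr),
\end{equation}
with an absolute constant~$C_1$.

Next we group the pairs by size. Put $\theta=21/20$ and
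$y_j=m^{\theta^{-j}}$. An admissible pair is of {\em class}~$j\ge0$ if
$y_{j+1}<u\le y_j$. Both of its primes then belong to the set $P_j$ of
primes in $(y_{j+1},y_{j-1}]$, because $1+\eta\le\theta$. If the class
is nonempty then $y_{j+1}>Q^{1/3}$. Since $2\log\theta<1/10$, Mertens'
theorem yields, for large~$Q$,
\[
\sum_{q\in P_j}\frac1q\le\frac18.
\]

For a pair $(u,v)$ of class~$j$, let $B(u,v)$ be the set of multiples
$b\in I$ of~$uv$ such that $b/(uv)$ is divisible by no prime $q\in P_j$
with $q<v$. For each such $b$, the primes $u$ and $v$ are its two
smallest prime factors in~$P_j$, counted with multiplicity. Hence the
sets $B(u,v)$ of one class are pairwise disjoint. All their elements
have weight greater than $1+\eps$.

Put $Y=\lfloor m/(uv)\rfloor$, so that $Y\ge v\ge2$ by~\eqref{pair}.
Among $Y$ consecutive integers, at most $\lceil Y/q\rceil\le2Y/q$ are
divisible by a given prime $q<v$. Consequently
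\[
|B(u,v)|\ge Y\Bigl(1-\sum_{q\in P_j}\frac2q\Bigr)\ge\frac34Y
\ge\frac m{2uv}.
\]
So the sum of $m/(uv)$ over the pairs of one class is at most
$2N(1+\eps)$. In class~$j$ we have $\log m/\log u\ge\theta^j$. Summing
\eqref{perpair} over all admissible pairs, we find that
\[
|\E|\le2C_1\eta\,N(1+\eps)\sum_{j\ge0}e^{-\theta^j/2}.
\]
The series converges, and the lemma follows.
\end{proof}

We can now prove the inequality required by Proposition~\ref{duality}.

\begin{thm}\label{comparison}
For each $\eps>0$ there is $Q$ such that, for every $m$, every set $I$
of $m$ consecutive positive integers and every weight~$w$,
\begin{equation}\label{hinge}
\sum_{\substack{k\le m\\ q_1(k)>Q}}(w(k)-3-2\eps)_+\le
\sum_{b\in I}(w(b)-1)_+.
\end{equation}
\end{thm}

\begin{proof}
Take $\eta=\min(1/20,\eps/C)$, with $C$ from Lemma~\ref{exceptional},
and choose $Q$ accordingly.

First suppose that $w(p)\le1$ for all~$p$. Let $t\ge0$, and let $k\in\K$
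satisfy $w(k)>t+2+\eps$ but neither condition of
Proposition~\ref{domination}. Since $w(q_1q_2)\le2$, we have
$w(k/(q_1q_2))>t$. So the failure of~b) means that
$q_1\le q_3^{1+\eta}$. The failure of~a) means that
$w(q_1q_2q_3)\ge w(k)-t$. This implies both $w(q_1q_2q_3)>2+\eps$ and
$w(k)\le t+3$. In particular $k\in\E$. Proposition~\ref{domination}
therefore gives
\[
N(t)\ge|\{k\in\K:w(k)>t+2+\eps\}|-|\{k\in\E:t+2+\eps<w(k)\le t+3\}|.
\]
Each element of~$\E$ is counted in the last term for a set of $t$ of
measure less than~1. Integration over $t\ge1+\eps$ yields
\[
\sum_{b\in I}(w(b)-1-\eps)_+\ge\sum_{k\in\K}(w(k)-3-2\eps)_+-|\E|.
\]
On the other hand, by Lemma~\ref{exceptional},
\[
\sum_{b\in I}(w(b)-1)_+-\sum_{b\in I}(w(b)-1-\eps)_+
\ge\eps N(1+\eps)\ge|\E|.
\]
Adding the two inequalities proves~\eqref{hinge} in this case.

For a general weight write $w=w'+w''$, where $w'$ is the weight with
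$w'(p)=\min(w(p),1)$. Then $w''$ is a weight too, and
\[
(w(k)-3-2\eps)_+\le(w'(k)-3-2\eps)_++w''(k).
\]
If $w''(b)>0$ then $w'(b)\ge1$. Hence
$(w(b)-1)_+=(w'(b)-1)_++w''(b)$ for all~$b$. So \eqref{hinge} follows
from the first case applied to~$w'$ and from \eqref{mean} applied
to~$w''$.
\end{proof}

\section{The main result}
\label{TheMainResult}

The restriction $q_1(k)>Q$ in Theorem~\ref{comparison} is harmless. For
fixed~$Q$, let $A_0$ be the set of elements $a\in A$ that are not simple
and satisfy $q_1(a)\le Q$. If $A_0$ is nonempty then $m<64n^3$ by
Proposition~\ref{simple}. At most $(1+\log_2m)^{\pi(Q)}$ integers up
to~$m$ have no prime factor greater than~$Q$, and each of them has at
most $\log_2m$ prime factors. Hence, uniformly in~$A$,
\begin{equation}\label{tiny}
\Omega(\Pi(A_0))=o(n)\qquad\text{as $n\to\infty$.}
\end{equation}

\begin{thm}\label{main}
The Erd\H{o}s--Sur\'anyi function satisfies $g(n)\le(3+o(1))n$.
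\end{thm}

\begin{proof}
Fix $\eps\in(0,1/4]$ and take $Q$ from Theorem~\ref{comparison}.
Partition $A$ into the set $A_0$ defined above, the set $A_1$ of simple
elements, and the remaining set~$A_2$. By Proposition~\ref{simple},
every $a\in A_2$ satisfies $Q<q_1(a)<4n$.

The elements of $A_2$ are distinct members of~$\K$. So by
Theorem~\ref{comparison} the hypothesis of Proposition~\ref{duality}
holds with $A'=A_2$, $e(a)=a$ and $c=3+2\eps$. We obtain a set
$B_0\subseteq I$ such that $\Pi(A_2)$ divides $\Pi(B_0)$ and
\[
|B_0|\le(3+2\eps)|A_2|+\pi(4n).
\]

Now apply Proposition~\ref{complete} with $P_0=\Pi(A_2)$. Split each
simple element into two factors as in the definition. The factors not
exceeding $m/(4n)$ are taken as $d_1,\dots,d_r$. The other factors,
which are primes, are multiplied together with $\Pi(A_0)$ to form~$P_1$.
For large~$n$,
\[
|B_0|+r\le(3+2\eps)n+\pi(4n)\le4n,
\]
as required. The resulting cover has at most
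\[
(3+2\eps)|A_2|+\pi(4n)+2|A_1|+\Omega(\Pi(A_0))\le(3+2\eps)n+o(n)
\]
elements, by~\eqref{tiny}. The error term does not depend on $A$ or~$I$,
and $\eps$ is arbitrary. The proof is complete.
\end{proof}

Together with the lower bound of Erd\H{o}s and Sur\'anyi, the theorem
gives
\[
2\le\liminf_{n\to\infty}\frac{g(n)}n\le
\limsup_{n\to\infty}\frac{g(n)}n\le3.
\]

\section{Sets without large prime factors}
\label{Smooth}

If the largest prime factors of an element of~$A$ are small enough, a
single member of~$I$ can supply three of them at once. Part~a) of
Proposition~\ref{domination} then handles the remaining factors, and we
reach the constant proposed by Erd\H{o}s.

\begin{thm}\label{smooth}
Suppose that each $a\in A$ is simple or satisfies
$q_1(a)q_2(a)q_3(a)\le m/(4n)$. Then every set of $m$ consecutive
positive integers contains a cover of~$A$ with at most $(2+o(1))n$
elements, uniformly as $n\to\infty$. This applies in particular if no
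element of~$A$ has a prime factor greater than $(m/(4n))^{1/3}$.
\end{thm}

\begin{proof}
Take $\eta=1/20$ and the corresponding~$Q$, and partition $A$ into
$A_0,A_1,A_2$ as before. For $a\in A_2$ put $e(a)=a/(q_1q_2q_3)$. By
Proposition~\ref{domination}~a), for every weight~$w$ and every $t\ge0$
at most $N(t)$ elements $a\in A_2$ satisfy $w(e(a))>t$. Integration over
$t\ge1$ gives
\[
\sum_{a\in A_2}\bigl(w(e(a))-1\bigr)_+\le\sum_{b\in I}(w(b)-1)_+.
\]
By Proposition~\ref{duality} with $c=1$, the number
$P_0=\prod_{a\in A_2}e(a)$ divides $\Pi(B_0)$ for some $B_0\subseteq I$
with $|B_0|\le|A_2|+\pi(4n)$.

Apply Proposition~\ref{complete} as in the proof of Theorem~\ref{main},
now including the numbers $a/e(a)$, $a\in A_2$, among the~$d_i$. We have
$|B_0|+r\le2n+\pi(4n)\le4n$ for large~$n$. The cover obtained has at
most $2|A_2|+2|A_1|+\pi(4n)+\Omega(\Pi(A_0))$ elements, which is at most
$2n+o(n)$ by~\eqref{tiny}.
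\end{proof}

\section{Concluding remarks}
\label{ConcludingRemarks}

The proof of Theorem~\ref{main} uses nothing about the number~3 except
that it appears in~\eqref{hinge}. If that inequality holds with some
$c\in[2,3]$ in place of~3, the same proof gives $g(n)\le(c+o(1))n$. An
affirmative answer to the following question would therefore determine
$g(n)$ asymptotically.

\begin{quest}
Does Theorem~\ref{comparison} remain true when $3+2\eps$ is replaced by
$2+2\eps$?
\end{quest}

Our constant is the sum of the threshold~1 on the right of~\eqref{hinge}
and the weights of two deleted primes. Deleting a single prime would
require a lower bound for the number of $q$-rough integers in an
arbitrary interval of length between $q$ and~$q^2$. The function $f$ of
the linear sieve vanishes throughout that range. So the comparison of
one head at a time, as made in Proposition~\ref{domination}, does not
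reach the constant~2 without a further idea.

\begin{thebibliography}{00}

\bibitem{Bloom}
T.\ F.\ Bloom, Erd\H{o}s Problem \#708,
\texttt{https://www.erdosproblems.com/708}.

\bibitem{Chen}
H.\ Chen, unrefereed announcement of explicit linear upper bounds for
the Erd\H{o}s--Sur\'anyi function, 2026 (cited from memory).

\bibitem{DoornLiTang}
W.\ van Doorn, Y.\ Li and Q.\ Tang, Optimal bounds for an Erd\H{o}s
problem on matching integers to distinct multiples, preprint,
arXiv:2603.28636, 2026.

\bibitem{Erdos}
P.\ Erd\H{o}s, Some of my forgotten problems in number theory,
Hardy--Ramanujan J.\ 15 (1992), 34--50.

\bibitem{ErdosSuranyi}
P.\ Erd\H{o}s, J.\ Sur\'anyi, Remarks on a problem of a mathematical
competition (in Hungarian), Mat.\ Lapok 10 (1959), 39--48.

\bibitem{HalberstamRichert}
H.\ Halberstam, H.-E.\ Richert, Sieve Methods, Academic Press, London,
1974.

\bibitem{JurkatRichert}
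W.\ B.\ Jurkat, H.-E.\ Richert, An improvement of Selberg's sieve
method~I, Acta Arith.\ 11 (1965), 217--240.

\bibitem{Tenenbaum}
G.\ Tenenbaum, Introduction to Analytic and Probabilistic Number Theory,
3rd ed., Graduate Studies in Mathematics 163, American Mathematical
Society, Providence, RI, 2015.

\end{thebibliography}
\end{document}
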